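# The membrane index of local curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $K$-theoretic stable pair partition function of a local curve equals, up to an overall sign, the topologically twisted index of the ABJM theory of M2-branes, in every genus and degree. Both sides are computed by one finite moduli space. It parametrises triples of invertible $d\times d$ matrices whose three skew commutators coincide and have rank one. We show that this space has one point for each partition of $d$, and we express the partition function through the torsions and determinants of these points. As a consequence, the partition function is a rational function symmetric in the four normal directions of the associated Calabi–Yau fivefold, as predicted by Nekrasov–Okounkov.

## 1. Introduction

### 1.1. Overview

Nekrasov and Okounkov [NO] proposed that the $K$-theoretic Donaldson–Thomas theory of a threefold computes an index of M2-branes in a Calabi–Yau fivefold. For local curves, Monavari [Mo2] has expressed the sheaf side, in every genus and degree, through the 1-leg vertex. The vertex is an infinite sum over box configurations. It is evaluated in [Mo2] in degree at most one and in two limits of the weights.

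The membrane side is harder even to define, because no satisfactory moduli space of membranes is known for multiple curves. There is, however, a standard field theory of $d$ coincident M2-branes, namely the $U(d)_1\times U(d)_{-1}$ theory of Aharony, Bergman, Jafferis and Maldacena [ABJM]. Its index on a curve is an explicit sum over the solutions of a system of algebraic equations [BZ, CK]. This is the index used in [BHZ] to account for the entropy of $\mathrm{AdS}_4$ black holes.

We compare the two sides through a third object, and prove:

- a finite formula for the fully equivariant stable pair partition function of a local curve, as a sum over triples of skew-commuting matrices (Theorem 1.2);
- the equality of this partition function with the ABJM index, together with a bijection between the Bethe vacua of the two theories (Theorem 1.3);
- the rationality and the $\mathfrak S_4$-symmetry predicted by M-theory (Corollary 1.4).

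### 1.2. Stable pairs

Let $C$ be a connected smooth projective curve of genus $g$. Let $L_1,\dots,L_4$ be line bundles of degrees $k_1,\dots,k_4$ with $L_1L_2L_3L_4\cong\omega_C$. A torus scales them with weights $t_1,\dots,t_4$, where $t_1t_2t_3t_4=1$. We fix square roots $t_a^{1/2}$ with product $1$ and put
$$[x]=x^{1/2}-x^{-1/2},\qquad \kappa=t_1t_2,\qquad q=(t_3/t_4)^{1/2}=\kappa^{1/2}t_3 .$$

Let $X=\operatorname{Tot}_C(L_1\oplus L_2)$, and let $P_n(X,d)$ be the moduli space of stable pairs of degree $d\ge1$ and Euler characteristic $n$, with universal sheaf $\mathcal F$. The Nekrasov–Okounkov partition function is
$$\mathsf Z_d=\sum_{n}(-1)^{n+dk_3}\,\chi\Big(P_n(X,d),\ \widehat{\mathcal O}^{\rm vir}\otimes\det R\pi_*\big(\mathcal F\otimes(t_3L_3-t_4L_4)\big)^{1/2}\Big).$$
It is defined by localisation, and is a Laurent series in $t_3^{1/2}$ over $\mathbb Q(t_1^{1/2},t_2^{1/2})$. If $k_3=k_4$, it equals $(-q)^{dk_3}\widehat{\mathsf{PT}}_d(X,-q)$ in the notation of [Mo2], and it determines the Donaldson–Thomas series by the DT/PT correspondence proved there.

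### 1.3. Vacua

Throughout, $\mathbb K$ is an algebraically closed field containing $K=\mathbb Q(t_1^{1/2},t_2^{1/2},t_3^{1/2})$.

**Definition 1.1.** A *vacuum* of degree $d$ is a triple $B=(B_1,B_2,B_3)\in GL_d(\mathbb K)^3$ such that
$$B_2B_3-t_1B_3B_2\;=\;B_3B_1-t_2B_1B_3\;=\;B_1B_2-t_3B_2B_1\;=\;IJ\tag{1.1}$$
for a non-zero column $I$ and a non-zero row $J$.

These relations imply a fourth one (Lemma 2.1):
$$B_1B_3^{-1}B_2-t_4^{-1}B_2B_3^{-1}B_1=\mathsf s\,B_3^{-1}IJB_3^{-1}.\tag{1.2}$$
Here $\mathsf s=\mathsf s(B)$ is a non-zero scalar, homogeneous of degree one in $B$. We call $B$ *normalised* if $\mathsf s=1$, and write $\mathsf{Vac}_d$ for the set of conjugacy classes of normalised vacua.

The *torsion* $\tau(B)$ is the Jacobian determinant of (1.1), taken modulo symmetries and syzygies (Section 2.3). It is defined up to a sign depending only on $d$, which we fix in Proposition 4.1. Let $p(d)$ be the number of partitions of $d$.

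**Theorem 1.2** (Section 4.2)**.** *The set $\mathsf{Vac}_d$ has exactly $p(d)$ elements, and their torsions are non-zero. For all $g$ and all $L_1,\dots,L_4$,*
$$\mathsf Z_d=\sum_{B\in\mathsf{Vac}_d}\tau(B)^{g-1}\prod_{r=1}^3\det\big(-(t_rt_4)^{-1/2}B_r\big)^{-k_r}.$$

The box-counting weight $t_3$ enters (1.1) in the same way as the geometric weights $t_1,t_2$. For $d=1$ one has $B_r=(1-t_r)/(1-t_4^{-1})$ and $\tau=[t_1][t_2][t_3]/[t_4]$. This recovers Okounkov's formula $\mathsf Z_1=\prod_a[t_a]^{g-1-k_a}$ [Ok, Cor. 5.1.19].

### 1.4. The ABJM index

Take variables $u_1,\dots,u_d,\tilde u_1,\dots,\tilde u_d\in\mathbb K^\times$ and set
$$\phi(u,\tilde u)=\frac{(u-t_3\tilde u)(u-t_4\tilde u)}{(u-\tilde u/t_1)(u-\tilde u/t_2)},\qquad \Phi_i=u_i\prod_j\phi(u_i,\tilde u_j),\qquad \widetilde\Phi_j=\tilde u_j\prod_i\phi(u_i,\tilde u_j).$$
The ABJM Bethe equations are
$$\Phi_i=\widetilde\Phi_j=1\qquad(1\le i,j\le d).\tag{1.3}$$
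A point is *admissible* if the $u_i$ are distinct, the $\tilde u_j$ are distinct, and no linear factor of any $\phi(u_i,\tilde u_j)$ vanishes. Solutions are taken up to $\mathfrak S_d\times\mathfrak S_d$. At an admissible solution we have $\prod u_i=\prod\tilde u_j=:\mathsf u$, and we put
$$A_a=t_a^{-d^2/2}\mathsf u^{-d}\prod_{i,j}(t_au_i-\tilde u_j)\quad(a=1,2),\qquad A_a=t_a^{-d^2/2}\mathsf u^{-d}\prod_{i,j}(t_a\tilde u_j-u_i)\quad(a=3,4),$$
$$G=\det\frac{\partial(\log\Phi,\log\widetilde\Phi)}{\partial(\log u,\log\tilde u)},\qquad \Delta(u)=\prod_{i\ne j}(u_i-u_j).$$
The topologically twisted index with fluxes $-k_a$ is the sum over admissible solutions
$$\mathsf Z_d^{\rm ABJM}=\sum\left(\frac{\mathsf u^{2d-2}\,G}{\Delta(u)\Delta(\tilde u)}\right)^{g-1}\prod_{a=1}^4A_a^{\,g-1-k_a}.\tag{1.4}$$
See [BHZ, (2.21)–(2.25)] for $g=0$ and [BZ, CK] for general $g$. We take (1.4) as the definition. That the sum is finite and that $G\neq0$ are part of the next result.

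**Theorem 1.3** (Section 5.3)**.** *Sending $B$ to the spectra of*
$$-t_3B_3^{-1}B_1B_2\qquad\text{and}\qquad -t_3B_3^{-1}B_2B_1$$
*is a bijection from $\mathsf{Vac}_d$ to the set of admissible solutions of (1.3). In particular there are exactly $p(d)$ such solutions, and all of them have $G\neq0$. There is a sign $\varepsilon_d$, depending only on $d$, such that for all $g$ and all $L_1,\dots,L_4$*
$$\mathsf Z_d=\varepsilon_d^{\,g-1}\,\mathsf Z_d^{\rm ABJM}.$$

In physical terms, this is the duality between the ADHM and ABJM theories for twisted indices. The duality was established for round three-sphere partition functions in [KWY], and tested on expansions of superconformal indices in [HNO]. Finding a map between the two sets of Bethe vacua, and relating those of the ABJM theory to partitions, is posed as an open problem in [TTI].

### 1.5. The fivefold symmetry

The fivefold $\operatorname{Tot}_C(L_1\oplus\dots\oplus L_4)$ contains six local curves, and [NO] predicts that they all have the same partition function. This was tested numerically in [HS, Conj. 1.7, Ex. 1.13–1.14].

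**Corollary 1.4** (Section 4.3)**.** *The series $\mathsf Z_d$ is the expansion of an element of $K$. This rational function is invariant under all permutations of the four pairs $(t_a,k_a)$.*

Closely related results are Smirnov's rationality of the capped vertex [Sm], and the self-duality of the quantum $K$-theory ring of $\operatorname{Hilb}^d(\mathbb C^2)$ due to Koroteev–Zeitlin [KZ]. The latter corresponds to exchanging $(t_1,t_2)$ with $(t_3,t_4)$.

### 1.6. Strategy of the proof

*An upper bound.* We let all $t_r$ tend to $1$. After rescaling, every vacuum converges to a torus-fixed point of Wilson's Calogero–Moser space [Wi], and is determined by its limit. This gives $|\mathsf{Vac}_d|\le p(d)$.

*Localisation.* We write $\mathsf Z_d$ as a sum over $p(d)$ solutions of the Bethe equations of $\operatorname{Hilb}^d(\mathbb C^2)$, which are known from [FJMM, AO]. This step carries the method of Schimpf [Sch] from cohomology to $K$-theory. It rests on the description of the fixed loci in [Mo1, GLMRS].

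*Two charts.* Diagonalising $B_3$ turns (1.1) into the Bethe equations of the Hilbert scheme. Diagonalising $B_3^{-1}B_1B_2$ turns (1.1) into (1.3). In both charts we compute the torsion from one Cauchy-type complex. Each chart contains at least $p(d)$ vacua, and therefore contains all of them.

Each single relation in (1.1) defines the phase space of the Ruijsenaars–Schneider system [Ob]. The use of that space to study three-dimensional dualities goes back to Gaiotto–Koroteev [GK]; see also [KZ]. We have not found the symmetric system (1.1) in the literature.

### 1.7. Future directions

We do not construct the moduli space of membranes sought in [NO], and we do not address the Gromov–Witten side of the correspondence [BS, GPS]. Remark 2.2 suggests replacing the fibre $\mathbb C^4$ by any toric Calabi–Yau fourfold. The first case to consider is $\mathbb C^4/\mathbb Z_k$, which should give the ABJM theory at level $k$.

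## 2. The space of vacua

For $r\in\{1,2,3\}$ we write $r^+$ and $r^-$ for its cyclic successor and predecessor in $\{1,2,3\}$. We put $V=\mathbb K^d$ and $\mathfrak{gl}=\operatorname{End}V$.

### 2.1. First properties

For arbitrary $B,I,J$ set
$$R_r=B_{r^+}B_{r^-}-t_rB_{r^-}B_{r^+}-IJ .$$
The terms cubic in $B$ cancel in the following sum, which gives the syzygy
$$\sum_r\big(t_{r^+}B_rR_r-t_{r^-}R_rB_r\big)=IJ\sum_rt_{r^-}B_r-\sum_rt_{r^+}B_r\,IJ.\tag{2.1}$$

**Lemma 2.1.** *Let $B$ be a vacuum.*

1. *No proper non-zero subspace of $V$ is preserved by both $B_1$ and $B_2$.*
2. *There is a scalar $h$ with $\operatorname{tr}B_r=(1-t_r)h$ for all $r$.*
3. *There is a scalar $c$ with $\sum t_{r^+}B_rI=cI$ and $J\sum t_{r^-}B_r=cJ$.*
4. *Relation (1.2) holds with $\mathsf s=c+(1-t_1)(1-t_2)(1-t_3)h$, and $\mathsf s\neq0$.*

*Proof.* (1) If $W$ were such a subspace, the rank one operator $IJ$ would induce zero on $W$ or on $V/W$. On that space $B_1B_2=t_3B_2B_1$. Taking determinants would make $t_3$ a root of unity.

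(2) We have $JB_3^{-1}I=(1-t_1)\operatorname{tr}B_2=(1-t_2)\operatorname{tr}B_1$, and cyclically.

(3) The right side of (2.1) vanishes.

(4) Put $D=B_3^{-1}$, $v=DI$ and $j=JD$. Then
$$DB_2-t_1B_2D=vj=B_1D-t_2DB_1.\tag{2.2}$$
Moving $D$ to the right, we find that the left side of (1.2) equals $(B_1+t_1t_3B_2+t_1B_3)vj$. By (1.1),
$$B_3(B_1+t_1t_3B_2+t_1B_3)=\Big(\sum t_{r^+}B_r\Big)B_3+(1-t_3)IJ.$$
Applied to $v$, this gives $(c+(1-t_3)Jv)I=\mathsf sI$, and (1.2) follows. If $\mathsf s=0$, taking determinants in (1.2) would give $t_4^d=1$. ∎

**Remark 2.2.** The following interpretation is not used later. Consider the algebra generated by $z_1,\dots,z_4$, with $z_4$ central and $z_{r^+}z_{r^-}=t_rz_{r^-}z_{r^+}$. It is the coordinate ring of a noncommutative $\mathbb P^3$. A vacuum gives a graded module
$$\ker J\to V\to V\to V/\mathbb KI,$$
with $z_r$ acting by $B_r$ and $z_4$ by $1$. Its dimensions $(d-1,d,d,d-1)$ are the numbers $-\chi(\mathcal I(n))$, $-3\le n\le0$, for the ideal sheaf $\mathcal I$ of $d$ points in a plane. We therefore think of $\mathsf{Vac}_d$ as a noncommutative deformation of the Hilbert scheme of points of the surface $\sum z_a=0$, which is mirror to $\mathbb C^4$.

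### 2.2. Finiteness

**Proposition 2.3.** *We have $|\mathsf{Vac}_d|\le p(d)$.*

The case $d=1$ is immediate, so let $d\ge2$. The existence of $p(d)+1$ pairwise non-conjugate normalised vacua is a constructible condition over $K$, so we may choose $\mathbb K$. We take the field of Puiseux series in $\hbar$ over $\mathbb C$. Let $|\cdot|$ be its absolute value and $\mathcal O$ its valuation ring. A bar denotes reduction to $\mathbb C$. We put
$$t_r=1-\hbar\epsilon_r,\qquad \epsilon_1+\epsilon_2+\epsilon_3=1,$$
with $\epsilon_1,\epsilon_2\in\mathbb C$ algebraically independent. Equations (1.1) become
$$IJ=[B_{r^+},B_{r^-}]+\hbar\epsilon_rB_{r^-}B_{r^+}.\tag{2.3}$$
Their differences give
$$[B_1+B_2+B_3,B_r]=\hbar\,\delta B_r,\qquad \delta B_r:=\epsilon_{r^-}B_{r^+}B_r-\epsilon_{r^+}B_rB_{r^-}.\tag{2.4}$$
We regard $\delta$ as a derivation of the free algebra. It vanishes at the scalar triples $0$ and $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)$.

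We use the following standard fact.

(F) *An irreducible triple of matrices over $\mathbb K$ is conjugate to $\rho\cdot(Y_1,Y_2,Y_3)$, where $\rho\in\mathbb K^\times$, the $Y_r$ are integral, and the triple $(\bar Y_r)$ is not nilpotent.*

Indeed, the traces of finitely many words generate the traces of all words [Pr]. Choose $\rho$ so that these generators become integral and one of them becomes a unit. The words span $\mathfrak{gl}$ and the trace form is non-degenerate, so the words are then bounded. They are defined over a discretely valued subfield, and hence preserve a lattice.

**Lemma 2.4.** *Let $B_r=b_r+\rho Y_r$ be a vacuum with $Y_r$ integral. Assume either $b=0$ and $\rho=1$, or $b=\epsilon$ and $|\hbar|^{1/2}<|\rho|<1$. Then the $\bar Y_r$ are simultaneously triangularisable, and their joint eigenvalues all have the same coordinate sum. In the first case these eigenvalues lie on the coordinate axes or on the line $\mathbb C\epsilon$. In the second case they lie on $\mathbb C\epsilon$.*

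*Proof.* The element $\delta Y_r=\rho^{-1}\delta B_r$ is a noncommutative polynomial in $Y_1,Y_2,Y_3$ with integral coefficients. With $Y=Y_1+Y_2+Y_3$, equation (2.4) reads
$$[Y,Y_r]=(\hbar/\rho)\,\delta Y_r.\tag{2.5}$$
So $\bar Y$ is central, and it is a scalar on each composition factor of the triple $(\bar Y_r)$. By (2.3), $[\bar Y_1,\bar Y_2]$ has rank at most one. Two matrices with this property are simultaneously triangularisable [La]. Hence all composition factors have dimension one.

Suppose that $\bar Y$ has two distinct eigenvalues. By Hensel's lemma, $\mathcal O^d$ splits into two non-zero $Y$-invariant summands whose reductions have disjoint spectra. Then $\operatorname{ad}Y$ is an isometry on off-diagonal blocks. Let $N$ be the largest norm of an off-diagonal block of some $Y_r$. The off-diagonal blocks of $\delta Y_r$ have norm at most $N$, so (2.5) gives $N\le|\hbar/\rho|N$. Thus $N=0$, contradicting Lemma 2.1(1).

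By (2.5), $\operatorname{tr}(\delta f)(Y_1,Y_2,Y_3)=0$ for every noncommutative polynomial $f$ over $\mathbb C$. After reduction this says $\sum_z(\bar\delta f)(z)=0$, where $z$ runs over the joint eigenvalues with multiplicity. The first derivatives of $f$ can be prescribed at finitely many points. So the vector field $\bar\delta$ on $\mathbb C^3$ vanishes at each $z$. In the two cases its components are
$$z_r(\epsilon_{r^-}z_{r^+}-\epsilon_{r^+}z_{r^-})\qquad\text{and}\qquad\epsilon_r(\epsilon_{r^-}z_{r^+}-\epsilon_{r^+}z_{r^-}).$$
Their zero loci are the ones stated. ∎

*Proof of Proposition 2.3.* We count vacua up to conjugation and scaling.

*Step I.* By (F), we may assume that $B$ is integral with non-nilpotent reduction. By Lemma 2.4, its joint eigenvalues are among $se_1,se_2,se_3,s\epsilon$ for some $s\ne0$, where the $e_r$ are the basis vectors of $\mathbb C^3$. Let $n_r$ be the multiplicity of $se_r$. By Lemma 2.1(2), the integer vector $(n_1,n_2,n_3)$ is proportional to $\epsilon$, so it is zero. We now fix the scaling by $\operatorname{tr}B_r=d\epsilon_r$. Then $B-\epsilon$ is integral with nilpotent reduction.

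*Step II.* Apply (F) to $B-\epsilon$, and write $B_r=\epsilon_r+\rho Y_r$. Here $|\rho|<1$ and $\operatorname{tr}Y_r=0$. Suppose that $|\rho|>|\hbar|^{1/2}$. By Lemma 2.4 there is a single joint eigenvalue, and it is zero because the traces vanish. This contradicts non-nilpotence. Hence we can write $B_r=\epsilon_r+\hbar^{1/2}Y_r$ with $Y_r$ integral.

*Step III.* Put $\gamma=\epsilon_1\epsilon_2\epsilon_3$ and $\xi=\hbar^{-1/2}(Y_1+Y_2+Y_3)$. Equations (2.3) and (2.4) give
$$\operatorname{rk}\big([Y_1,Y_2]+\epsilon_3B_2B_1\big)\le1,\qquad[\xi,Y_r]=\delta Y_r\quad(r=1,2),\qquad\operatorname{tr}\xi=0.\tag{2.6}$$
In particular $[\bar Y_1,\bar Y_2]+\gamma$ has rank one. We recall three facts from [Wi, §§1, 6]:

- pairs with this property are irreducible and form a smooth scheme;
- this scheme is a principal $PGL_d$-bundle over the smooth Calogero–Moser space $\mathcal C_d$;
- a maximal torus of $SL_2$, acting linearly on the pair, has exactly $p(d)$ fixed points on $\mathcal C_d$.

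The matrix $\xi$ is integral. Otherwise a multiple of it would reduce to a non-zero traceless matrix commuting with $\bar Y_1$ and $\bar Y_2$.

Substitute $Y_3=\hbar^{1/2}\xi-Y_1-Y_2$, and let $\mathcal Y$ be the $\mathcal O$-scheme defined by (2.6) in the variables $(Y_1,Y_2,\xi)$. On the special fibre, $\bar\delta$ acts on $(Y_1,Y_2)$ by the matrix
$$\begin{pmatrix}\epsilon_1\epsilon_2&\epsilon_1(1-\epsilon_1)\\-\epsilon_2(1-\epsilon_2)&-\epsilon_1\epsilon_2\end{pmatrix}\in\mathfrak{sl}_2 .$$
Its determinant is $\gamma\ne0$, so it generates a maximal torus. The special fibre of $\mathcal Y$ is the $PGL_d$-bundle over the zero scheme of the corresponding vector field on $\mathcal C_d$. The fixed scheme of a torus on a smooth variety is smooth. So the special fibre is a reduced union of $p(d)$ free orbits.

It remains to show that two $\mathcal O$-points of $\mathcal Y$ with the same reduction are conjugate. Choose an affine subspace through their reduction, complementary to the tangent space of the orbit. By Hensel's lemma, both points can be conjugated into it. Its intersection with $\mathcal Y$ is unramified over $\mathcal O$ at the given point, so the two conjugates coincide. ∎

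### 2.3. The torsion

Let $E^0\xrightarrow{\partial_0}E^1\xrightarrow{\partial_1}E^2\xrightarrow{\partial_2}E^3$ be a complex of vector spaces with volume forms. Assume that it has Euler characteristic zero, that $\partial_0$ is injective and that $\partial_2$ is surjective. Its *torsion* is the determinant of $\operatorname{coker}\partial_0\to\ker\partial_2$. It is non-zero exactly when the complex is exact.

For $I,J\ne0$ define $\mathcal Q(I,J)$ by the exact sequence
$$0\to\mathbb K\xrightarrow{\,1\mapsto(I,J)\,}V\oplus V^*\xrightarrow{\,(f,f')\mapsto fJ-If'\,}\mathfrak{gl}\to\mathcal Q(I,J)\to0.\tag{2.7}$$
We give it the volume form for which (2.7) has torsion $1$. For $P,P'\in GL_d$, the map $M\mapsto PMP'$ from $\mathcal Q(I,J)$ to $\mathcal Q(PI,JP')$ has determinant $\det(PP')^{d-1}$.

At a normalised vacuum consider
$$\mathfrak{gl}\oplus\mathbb K\xrightarrow{\partial_0}\mathfrak{gl}^3\oplus V\oplus V^*\xrightarrow{\partial_1}\mathfrak{gl}^3\xrightarrow{\partial_2}\mathcal Q(I,J).\tag{2.8}$$
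Here $\partial_0$ is the infinitesimal action of $GL_d$ and of the simultaneous scaling of $(B,I,J)$. The map $\partial_1$ is the differential of $(R_1,R_2,R_3)$, and $\partial_2$ is the left side of (2.1). By (2.1) and Lemma 2.1(3), this is a complex. We denote its torsion by $\tau(B)$; exactness is proved in Section 4. The torsion is invariant under conjugation, and under cyclic permutation of the pairs $(B_r,t_r)$.

We compute torsions with three rules, each of which preserves exactness. The last two express multiplicativity in short exact sequences. Every sign $\pm$ below depends only on $d$.

- **(T1)** An isomorphism of complexes $(f_i):E\to E'$ gives $\tau'=\tau\cdot\det f_0\det f_2/(\det f_1\det f_3)$.
- **(T2)** Suppose that some of the equations can be solved for some of the unknowns, with Jacobian determinant $D\neq0$. Then $\tau=\pm D\tau'$, where $\tau'$ is formed from the remaining equations and unknowns and the restriction of $\partial_2$.
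- **(T3)** Suppose that the unknowns include a matrix equal to $\operatorname{diag}(u)$, with distinct entries, and a column equal to $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Restrict to the slice on which they have this form, and replace $E^0$ by the line of scalings. Then $\tau=\pm\tau'/\Delta(u)$.

Both of our computations end with the same complex. Let $\alpha,\beta\in\mathbb K^d$ and $p\in\mathbb K^{2d}$ each have distinct entries. Write
$$\frac{\prod_i(s-\alpha_i)(s-\beta_i)}{\prod_k(s-p_k)}=1+\sum_k\frac{\varrho_k}{s-p_k},\qquad \mathsf L(z)_{ij}=\sum_{k=1}^{2d}\frac{z_k\,\varrho_k}{(p_k-\alpha_i)(p_k-\beta_j)}.\tag{2.9}$$
The denominators in $\mathsf L$ cancel against factors of $\varrho_k$, so $\mathsf L$ is always defined. Lagrange interpolation gives $\mathsf L(\mathbf 1)=0$ and $\mathsf L(p)_{ij}=1$. Put $\mathsf S(M)_{ij}=(\alpha_i-\beta_j)M_{ij}$, and let $\mathsf V$ denote the Vandermonde determinant.

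**Lemma 2.5.** *The sequence*
$$0\to\mathbb K\xrightarrow{\mathbf 1}\mathbb K^{2d}\xrightarrow{\mathsf L}\mathfrak{gl}\xrightarrow{\mathsf S}\mathcal Q(\mathbf 1,\mathbf 1^{\mathsf T})\to0$$
*is exact, with torsion $\pm\mathsf V(\alpha)\mathsf V(\beta)/\mathsf V(p)$.*

*Proof.* First let the parameters be generic. Then $\mathsf{SL}(z)_{ij}=f_i-f'_j$, where
$$f_i=\sum_k\frac{z_k\varrho_k}{p_k-\alpha_i},\qquad f'_j=\sum_k\frac{z_k\varrho_k}{p_k-\beta_j}.$$
For $z=\mathbf 1$ all of these equal $1$. So the maps $z\mapsto(f,f')$ and $\mathsf S:\mathfrak{gl}\to\mathfrak{gl}$ identify our sequence with (2.7). By Cauchy's formula, their determinants are
$$\pm\frac{\mathsf V(\alpha)\mathsf V(\beta)}{\mathsf V(p)}\prod_{i,j}(\alpha_i-\beta_j)\qquad\text{and}\qquad\prod_{i,j}(\alpha_i-\beta_j).$$
Now (T1) gives the formula.

In general, each row contains at most one position with $\alpha_i=\beta_j$, so the last map is still surjective. The torsion is therefore a regular function of the parameters, and the formula persists. ∎

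## 3. Stable pairs on local curves

### 3.1. The Bethe equations

For $x\in(\mathbb K^\times)^d$ put $\mathsf R(t)=\prod_{i,j}(tx_i-x_j)$ and
$$b_i=\frac{x_i-1}{\kappa x_i-1}\prod_{j\ne i}\frac{(x_i-t_1x_j)(x_i-t_2x_j)(\kappa x_i-x_j)}{(t_1x_i-x_j)(t_2x_i-x_j)(x_i-\kappa x_j)}.$$
The Bethe equations of the Hilbert scheme are
$$b_i=t_3\qquad(1\le i\le d).\tag{3.1}$$
We call $x$ *admissible* if the $x_i$ are distinct and no linear factor of any $b_i$ vanishes. Solutions are taken up to $\mathfrak S_d$. Define
$$\Pi_a=t_3^{d/2}(\kappa/t_a)^{d^2/2}\frac{\mathsf R(t_a)}{\mathsf R(\kappa)}\prod_i(\kappa x_i-1)\quad(a=1,2),\qquad \Pi_3=(-\kappa^{1/2})^d\prod_ix_i,$$
$$H=\frac{\mathsf R(t_1)\mathsf R(t_2)}{\mathsf R(\kappa)\Delta(x)}\prod_i(1-x_i)(\kappa x_i-1)\cdot\det\Big(\frac{\partial\log b_i}{\partial x_j}\Big).$$

**Proposition 3.1.** *For each Young diagram $\lambda$ of size $d$ there is an admissible solution $x^\lambda$ of (3.1) in $\mathbb Q(t_1^{1/2},t_2^{1/2})[\![t_3]\!]$, with constant terms $t_1^it_2^j$, $(i,j)\in\lambda$, and with $H(x^\lambda)\neq0$, such that*
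$$\mathsf Z_d=\sum_{|\lambda|=d}\big(H^{g-1}\Pi_1^{-k_1}\Pi_2^{-k_2}\Pi_3^{-k_3}\big)(x^\lambda).$$

The proof occupies the rest of this section and follows the plan of [Sch].

### 3.2. The fixed locus

We use the following results of [Mo1, GLMRS], as stated in [Mo2, Thm. 6.1]. The fixed loci of the spaces $P_n(X,d)$ are the double nested Hilbert schemes $C^{[\mathbf m]}$. Here $\mathbf m$ is a reverse plane partition of a shape $\lambda$ with $|\lambda|=d$. The scheme $C^{[\mathbf m]}$ parametrises divisors $Z_\square$ of degrees $m_\square$ that increase with $\square\in\lambda$. Its virtual class is its fundamental class.

The universal sheaf pushes forward to $\bigoplus_\square\mathcal V_\square$ on $C\times C^{[\mathbf m]}$, where
$$\mathcal V_{(i,j)}=\mathcal O(\mathcal Z_{ij})\otimes(t_1L_1)^{-i}(t_2L_2)^{-j}.$$
After Serre duality, the formula given there says that the virtual tangent bundle is $R\pi_*$ of
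$$\mathsf T=\sum_\square(x_\square^{-1}+t_1t_2x_\square)-(1-t_1)(1-t_2)\sum_{\square,\square'}x_\square/x_{\square'},\tag{3.2}$$
evaluated at $x_\square^{-1}\mapsto\mathcal V_\square$ and $t_a\mapsto t_aL_a$.

Let $\nu$ range over the non-empty, edge-connected upper sets of the poset $\lambda$. By [GLMRS, §§1.1–1.2], $C^{[\mathbf m]}$ is reduced and of pure dimension. Its components correspond to the decompositions $\mathbf m=\sum n_\nu1_\nu$ into indicator functions. Each component is the image of a finite birational map
$$\prod_\nu C^{(n_\nu)}\to C^{[\mathbf m]},\qquad Z_\square=\sum_{\nu\ni\square}D_\nu.\tag{3.3}$$

Write the class of the universal divisor $\mathcal D_\nu$ in Künneth components as $\eta_\nu+\gamma_\nu+n_\nu[\mathrm{pt}]$. Define $\theta_{\nu\nu'}$ by $\gamma_\nu\gamma_{\nu'}=-2\theta_{\nu\nu'}[\mathrm{pt}]$. For a power series $f(\eta)$ and a symmetric matrix $h(\eta)$ of power series,
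$$\int_{\prod C^{(n_\nu)}}f\,\exp\Big(\sum_{\nu,\nu'}h_{\nu\nu'}\theta_{\nu\nu'}\Big)=\operatorname{Coeff}_{\eta^n}\Big(f\,\det\big(1+\operatorname{diag}(\eta)h\big)^g\Big).\tag{3.4}$$
To see this, use a symplectic basis of $H^1(C)$ to write the exponent as $\sum_{s=1}^g\sum h_{\nu\nu'}\xi_{\nu s}\xi'_{\nu's}$, with odd classes $\xi,\xi'$. By [Mac], a monomial in the odd classes contributes only if it is a product of pairs $\xi_{\nu s}\xi'_{\nu s}$, and each such pair may be replaced by $\eta_\nu$. For each $s$ this gives the expansion of the determinant in principal minors.

### 3.3. A combinatorial identity

Take variables $y_\square$, $\square\in\lambda$. Consider the following linear forms $\ell=\sum\ell_\square y_\square$, each with a sign $e(\ell)$:

- $y_{(0,0)}$, with sign $+$;
- $y_{\square'}-y_\square$ for $\square'-\square\in\{(1,0),(0,1)\}$, with sign $+$;
- $y_{\square'}-y_\square$ for $\square'-\square=(1,1)$, with sign $-$.

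Put
$$E^{\rm lin}=\prod_\ell\ell^{e(\ell)},\qquad P^{\rm lin}_\square=\prod_\ell\ell^{e(\ell)\ell_\square},\qquad N=\frac{\partial\log P^{\rm lin}}{\partial y}.$$
Thus $N$ is the matrix of the quadratic form $\sum e(\ell)\,d\ell^2/\ell$.

**Lemma 3.2.** *Let $\zeta_\square$ be indeterminates and $\zeta^\nu=\prod_{\square\in\nu}\zeta_\square$. Substitute $y_\square=\sum_{\nu\ni\square}\zeta^\nu$, and put $M=\sum_\nu\zeta^\nu1_\nu1_\nu^{\mathsf T}$. Then*
$$P^{\rm lin}_\square=\zeta_\square,\qquad M=N^{-1},\qquad\det M=E^{\rm lin}.$$

*Proof.* Since $M=\partial y/\partial\log\zeta$, the second identity follows from the first. We use induction on $|\lambda|$, the case of one box being trivial. Remove a corner $\square$ to get $\lambda'$. We will choose $\zeta'$ so that the $y$-variables of $(\lambda',\zeta')$ agree with those of $(\lambda,\zeta)$. Variables not mentioned are unchanged.

Suppose that $\square$ has a single neighbour $a$. Put $\zeta'_a=\zeta_a\zeta_\square$. The only new form is $y_\square-y_a=\zeta_\square$, and $\det N=\det N'/\zeta_\square$. The identities follow.

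Otherwise $\square$ has two neighbours $a,b$; let $c=\square-(1,1)$. A connected upper set of $\lambda'$ that avoids $c$ lies in one of two non-adjacent regions, one containing $a$ and the other $b$. Let $A$ be the sum of $\zeta^\nu$ over the connected upper sets of $\lambda'$ that contain $a$ and avoid $c$. Define $B$ in the same way with $b$. The sets in $\lambda$ that contain $\square$ and avoid $c$ then have total weight $\zeta_\square(1+A)(1+B)$. We can therefore take
$$\zeta'_a=\zeta_a\zeta_\square(1+B),\qquad\zeta'_b=\zeta_b\zeta_\square(1+A),\qquad\zeta'_c=\frac{\zeta_c}{\zeta_\square(1+A)(1+B)}.$$
The three new forms are
$$y_\square-y_a=\zeta_\square(1+B),\qquad y_\square-y_b=\zeta_\square(1+A),\qquad y_\square-y_c=\zeta_\square(1+A)(1+B).$$
This proves the first identity.

For the third, put $u=y_a-y_c$, $v=y_b-y_c$ and $w=y_\square-y_c$. No connected upper set of $\lambda'$ contains both $a$ and $b$ and avoids $c$. So $M'=N'^{-1}$ restricts to $\operatorname{diag}(u,v)$ on the covectors $du,dv$. Taking the Schur complement of the other variables gives
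$$\frac{\det N}{\det N'}=uv\det\left(\frac{du^2}u+\frac{dv^2}v+\frac{(dw-du)^2}{w-u}+\frac{(dw-dv)^2}{w-v}-\frac{dw^2}w\right)=\frac{w}{(w-u)(w-v)},$$
as required. ∎

### 3.4. Proof of Proposition 3.1

Write a monomial of (3.2) as $\mu=t_1^{\mu_1}t_2^{\mu_2}\prod x_\square^{-\mu_\square}$. Products over $\mu$ run over the monomials $\mu\ne1$ of $\mathsf T$, with their signed multiplicities. Put
$$E=\prod_\mu[\mu],\qquad F_a=\prod_\mu[\mu]^{\mu_a},\qquad P_\square=\prod_\mu[\mu]^{\mu_\square}=-\kappa^{1/2}b_\square,\qquad\mathsf x=\prod_\square x_\square .$$
Fix $\lambda$ and substitute
$$x_{(i,j)}=t_1^it_2^je^{-y_{ij}},\qquad y_\square=\sum_{\nu\ni\square}\eta_\nu.$$
Call $\mu$ *fixed* if it equals $1$ at $y=0$. The logarithms of the fixed monomials are exactly the signed forms of Section 3.3. Let $\langle\mu\rangle=[\mu]/\log\mu$ for fixed $\mu$, and $\langle\mu\rangle=[\mu]$ otherwise. Define $E^\circ,F_a^\circ,P_\square^\circ$ using $\langle\mu\rangle$ in place of $[\mu]$. These are invertible power series in $y$. Put $\zeta_\square=-q/P_\square^\circ$.

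By virtual Riemann–Roch [FG], the contribution of $C^{[\mathbf m]}$ is an integral over its fundamental class. We pull it back along the maps (3.3). The line bundle $\mathcal L_\mu$ attached to $\mu$ has degree
$$\deg\mathcal L_\mu=\sum_\square\mu_\square\deg\mathcal V_\square+\mu_1k_1+\mu_2k_2$$
on $C$. Grothendieck–Riemann–Roch gives
$$\operatorname{ch}R\pi_*\mathcal L_\mu=\mu\cdot(\deg\mathcal L_\mu+1-g-\theta_\mu),$$
where $\theta_\mu=\sum\mu_\nu\mu_{\nu'}\theta_{\nu\nu'}$ and $\mu_\nu=\sum_{\square\in\nu}\mu_\square$. So $\mu$ contributes to the integrand the factor
$$\langle\mu\rangle^{-(\deg\mathcal L_\mu+1-g)}\exp\Big(\theta_\mu\frac{d\log\langle\mu\rangle}{d\log\mu}\Big).$$
The sign and the determinant in $\mathsf Z_d$ contribute $(-q)^n\,\Xi$, where
$$n=\sum_\square\deg\mathcal V_\square+d(1-g),\qquad \Xi=(-1)^{dk_3}t_3^{dk_3/2}t_4^{-dk_4/2}\mathsf x^{(k_4-k_3)/2}.$$

Put $M=\sum\eta_\nu1_\nu1_\nu^{\mathsf T}$ and $D=\det(1+M\,\partial\log P^\circ/\partial y)$. By (3.4), the total contribution of $\lambda$ is
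$$\sum_{(n_\nu)}\operatorname{Coeff}_{\eta^n}\Big(\prod_\nu(\zeta^\nu)^{n_\nu}\cdot f\,D^g\Big),$$
where
$$f=\Xi\,\big((-q)^{-d}E^\circ\big)^{g-1}(F_1^\circ)^{-k_1}(F_2^\circ)^{-k_2}\prod_{(i,j)\in\lambda}\zeta_{ij}^{-ik_1-jk_2}.$$
We have $\det(\delta_{\nu\nu'}-\partial\zeta^\nu/\partial\eta_{\nu'})=D$. By the Lagrange–Good formula [Go], the sum equals $fD^{g-1}$, evaluated at the unique solution of
$$\eta_\nu=\zeta^\nu$$
in power series in $q$ without constant term. Let $x^\lambda$ be the corresponding point.

At this point each $\zeta_\square$ has order one in $q$. A form $y_{\square'}-y_\square$ of Section 3.3 is the sum of $\zeta^\nu$ over the sets that contain $\square'$ and avoid $\square$. There is a unique smallest such set, so the form is non-zero. Likewise $y_{(0,0)}=\zeta^\lambda\neq0$. Hence $x^\lambda$ is admissible.

Lemma 3.2 now gives $P_\square=P^\circ_\square\zeta_\square=-q$, which is (3.1). It also gives
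$$E^\circ D=E\det(\partial\log P/\partial y),$$
and the left side is an invertible series. A fixed monomial satisfies $\mu_1=\sum i\mu_{ij}$ and $\mu_2=\sum j\mu_{ij}$. Hence $F_1=F_1^\circ\prod\zeta_{ij}^i$ and $F_2=F_2^\circ\prod\zeta_{ij}^j$.

Finally substitute $k_4=2g-2-k_1-k_2-k_3$. The contribution of $\lambda$ becomes $H^{g-1}\prod_r\Pi_r^{-k_r}$, with
$$\Pi_a=(t_4^{-d}\mathsf x)^{1/2}F_a,\qquad\Pi_3=(-\kappa^{1/2})^d\mathsf x,\qquad H=\Pi_3\,E\det(\partial\log P/\partial y).\tag{3.5}$$
Expanding the brackets gives the expressions of Section 3.1. ∎

## 4. The ADHM chart

### 4.1. Diagonalising $B_3$

**Proposition 4.1.** *For every admissible solution $x$ of (3.1) there is a normalised vacuum with $B_3=\operatorname{diag}(x)$ and*
$$\det\big(-(t_rt_4)^{-1/2}B_r\big)=\Pi_r(x),\qquad\tau(B)=\pm H(x).$$

The sign depends only on $d$. From now on we choose the sign of the torsion so that $\tau=H$.

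*Proof.* Consider the slice $B_3=\operatorname{diag}(x)$, $I=\mathbf 1$, with $x$ admissible and $J$ arbitrary. The equations $R_1=R_2=0$ are linear in $B_2,B_1$, with determinant $\pm\mathsf R(t_1)\mathsf R(t_2)$. Their solution is
$$(B_1)_{ij}=\frac{J_j}{x_i-t_2x_j},\qquad(B_2)_{ij}=\frac{J_j}{x_j-t_1x_i}.$$
Use (2.9) with $\alpha=t_1x$, $\beta=t_2x$ and $p=(x,\kappa x)$. The residues at $x_k$ and $\kappa x_k$ are
$$\varrho_k=\frac{\prod_j(x_k-t_1x_j)(x_k-t_2x_j)}{\prod_j(x_k-\kappa x_j)\prod_{j\ne k}(x_k-x_j)},\qquad\varrho'_k=\kappa\,\frac{\prod_j(t_1x_k-x_j)(t_2x_k-x_j)}{\prod_j(\kappa x_k-x_j)\prod_{j\ne k}(x_k-x_j)}.$$
Multiplying the matrices and using $\mathsf L(p)_{ij}=1$, we find
$$R_3=-\mathsf L(z,z')\operatorname{diag}(J),\qquad z_k=x_k+\frac{t_3J_k}{\varrho_k},\qquad z'_k=\kappa x_k-\frac{\kappa J_k}{\varrho'_k}.$$
The equation $z'_k=1$ means
$$J_k=(\kappa x_k-1)\varrho'_k/\kappa,\qquad\text{and then}\qquad z_k-1=(x_k-1)(1-t_3/b_k).\tag{4.1}$$
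So for a solution of (3.1) and this choice of $J$, we get $R_3=0$.

*Determinants.* We have
$$\prod_k\frac{\varrho'_k}\kappa=\frac{\mathsf R(t_1)\mathsf R(t_2)}{\mathsf R(\kappa)\Delta(x)}.\tag{4.2}$$
Cauchy's formula then gives
$$\det B_1=(-1)^dt_2^{\binom d2}\frac{\mathsf R(t_1)}{\mathsf R(\kappa)}\prod_k(\kappa x_k-1),$$
and symmetrically for $B_2$. So $B$ is a vacuum, and its determinants are as claimed.

*Scale.* Let $k$ run over all $2d$ poles in (2.9). The $i$-th entry of $\sum t_{r^+}B_rI$ is
$$c=\alpha_i+\sum_k\frac{(p_k-1)\varrho_k}{\alpha_i-p_k}=1-\sum_k\varrho_k=1-(1-t_1)(1-t_2)\operatorname{tr}B_3.$$
By Lemma 2.1, $\mathsf s=1$.

*Torsion.* The restriction of $\partial_2$ to $R_3$ is $\mathsf S$. The functions $z,z'$ are homogeneous of degree one, so their differential sends the scaling vector to $\mathbf 1$. Also $\mathsf V(\alpha)\mathsf V(\beta)/\mathsf V(p)=\pm1/\mathsf R(\kappa)$. Rules (T1)–(T3) and Lemma 2.5 give
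$$\tau=\pm\frac{\mathsf R(t_1)\mathsf R(t_2)}{\Delta(x)}\cdot\prod_kJ_k\cdot\frac1{\mathsf R(\kappa)}\cdot\det\frac{\partial(z,z')}{\partial(x,J)}.$$
By (4.1), the last determinant is
$$\pm\prod_k\frac{\kappa(x_k-1)}{\varrho'_k}\cdot\det\Big(\frac{\partial\log b_i}{\partial x_j}\Big).$$
By (4.1) and (4.2), the product is $\pm H$. ∎

### 4.2. Proof of Theorem 1.2

Take $\mathbb K$ to contain $\mathbb Q(t_1^{1/2},t_2^{1/2})(\!(t_3^{1/2})\!)$. The solution $x$ is the spectrum of $B_3$, so Proposition 4.1 embeds the set of admissible solutions of (3.1) into $\mathsf{Vac}_d$. The $p(d)$ solutions $x^\lambda$ are distinct. By Proposition 2.3, they are all the admissible solutions, and they give all the vacua. The formula now follows from Propositions 3.1 and 4.1. ∎

### 4.3. Proof of Corollary 1.4

Equations (1.1), the scale and the torsion are defined over $K$, and $\mathsf{Vac}_d$ is finite. So the sum in Theorem 1.2 is Galois invariant and lies in $K$. By Lemma 2.1(4) and Section 2.3, it is invariant under the cycle $(1\,2\,3)$. It remains to treat the transposition $(3\,4)$.

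The substitution $x'_i=1/(\kappa x_i)$ sends $b_i$ to $1/(\kappa b_i)$. It is therefore a bijection between the admissible solutions of $b_i=t_3$ and those of $b_i=t_4$. Let a prime denote the value at $x'$, with $t_3$ and $t_4$ exchanged. Clearly $\Pi_3'=\Pi_3^{-1}$.

The product of the equations (3.1) is $\prod(x_i-1)=t_3^d\prod(\kappa x_i-1)$. This gives $\Pi'_a=\Pi_a/\Pi_3$ for $a=1,2$. The substitution preserves $\mathsf T$, inverts each $P_\square$ and reverses the sign of $dy$. So (3.5) gives $H'=H/\Pi_3^2$. Since $\sum k_a=2g-2$, we obtain
$$H'^{\,g-1}\,\Pi_1'^{-k_1}\Pi_2'^{-k_2}\Pi_3'^{-k_4}=H^{g-1}\,\Pi_1^{-k_1}\Pi_2^{-k_2}\Pi_3^{-k_3}.\qquad∎$$

## 5. The ABJM chart

### 5.1. Diagonalising $B_3^{-1}B_1B_2$

Put $\sigma=t_1t_3$. In place of $B_3$ and $I$ we use the coordinates
$$U=B_3^{-1}B_1B_2,\qquad v=B_3^{-1}I,$$
and we set $\widetilde U=t_3^{-1}(U-vJ)$. Define
$$S_1=\widetilde UB_2-t_1B_2U-vJU,\qquad S_2=B_1\widetilde U-t_2UB_1-vJ\widetilde U,\qquad S_3=B_1B_2U^{-1}-B_2B_1\widetilde U^{-1}.$$
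Then
$$B_3S_1=R_1U+t_3^{-1}R_3B_2,\qquad B_3S_2=R_2\widetilde U+t_2t_3^{-1}B_1R_3,\qquad t_3S_3\widetilde U=R_3.\tag{5.1}$$
So, where $B_1,B_2,U,\widetilde U$ are invertible, (1.1) is equivalent to $S_1=S_2=S_3=0$. At a vacuum, $\widetilde U=B_3^{-1}B_2B_1$.

**Proposition 5.1.** *Every admissible solution of (1.3) is the pair of spectra of $-t_3U$ and $-t_3\widetilde U$ for some normalised vacuum. This vacuum satisfies*
$$\det\big(-(t_rt_4)^{-1/2}B_r\big)=\frac{A_r}{A_4},\qquad\tau(B)=\varepsilon_d\,\frac{A_1A_2A_3}{A_4}\cdot\frac{\mathsf u^{2d-2}\,G}{\Delta(u)\Delta(\tilde u)},$$
*where the sign $\varepsilon_d$ depends only on $d$.*

*Proof.* The right sides do not change when all the roots are scaled. We multiply the roots by $\vartheta=-t_3^{-1}$, so that (1.3) becomes $\Phi_i=\widetilde\Phi_j=\vartheta$. The product of the equations $\Phi_i=\vartheta$ is
$$(-t_3)^d\,\mathsf u=\frac{A_1A_2}{A_3A_4}.\tag{5.2}$$

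*Step I: the matrices.* Let $(u,\tilde u)$ be any admissible point, not necessarily a solution. Put $U=\operatorname{diag}(u)$ and $v=\mathbf 1$. Define $J$ by
$$\psi(s):=\prod_j\frac{s-t_3\tilde u_j}{s-u_j}=1+\sum_i\frac{J_i}{s-u_i}.$$
Then $(s-t_3\widetilde U)^{-1}v=(s-U)^{-1}v/\psi(s)$. The Cauchy matrix $\mathsf C_{ij}=1/(t_3\tilde u_j-u_i)$ satisfies
$$\widetilde U\mathsf C=\mathsf C\operatorname{diag}(\tilde u),\qquad J\mathsf C=-\mathbf 1^{\mathsf T},\qquad(\mathsf C^{-1}v)_j=1/\psi'(t_3\tilde u_j).$$
The equations $S_1=S_2=0$ are linear in $B_2,B_1$, with determinant $\prod(\tilde u_j-t_1u_i)(\tilde u_j-t_2u_i)\neq0$. For generic $(u,\tilde u)$ their solution is
$$(B_1\widetilde U^{-1}\mathsf C)_{ij}=\frac1{t_2u_i-\tilde u_j},\qquad(B_2U^{-1})_{ik}=\frac{t_3J_k}{\psi(\sigma u_k)(u_i-\sigma u_k)}.\tag{5.3}$$
In the eigenbasis of $\widetilde U$, the second matrix is
$$(\mathsf C^{-1}B_2U^{-1}\mathsf C)_{kj}=\frac{\psi(\tilde u_k/t_1)}{\psi'(t_3\tilde u_k)(\sigma\tilde u_j-\tilde u_k)}.$$
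Use (2.9) with $\alpha=u/\sigma$, $\beta=\tilde u/t_2$ and $p=(u,t_4\tilde u)$. Multiplying the matrices gives
$$\kappa(S_3\mathsf C)_{ij}=\sum_k\frac{u_kJ_k/\psi(\sigma u_k)}{(u_k-\alpha_i)(u_k-\beta_j)}+\sum_k\frac{\kappa t_4^2\,\tilde u_k\,\psi(\tilde u_k/t_1)/\psi'(t_3\tilde u_k)}{(t_4\tilde u_k-\alpha_i)(t_4\tilde u_k-\beta_j)}.$$
Written as products, the two numerators are $\Phi_k\varrho_k$ and $\widetilde\Phi_k\varrho_{d+k}$. Thus
$$\kappa\,S_3\,\mathsf C=\mathsf L(\Phi,\widetilde\Phi).\tag{5.4}$$
Both sides are regular on the admissible locus, so (5.4) holds on all of it. In particular $S_3=0$ at a solution.

*Step II: the determinants.* Apply Cauchy's formula to (5.3). The factors $\sigma u_k-u_i$ cancel, so the result again holds on the whole admissible locus. At a solution it reads
$$\det B_1=(t_3/t_2)^{d/2}\,\mathsf u\,A_3/A_2,\qquad\det B_2=(t_3/t_1)^{d/2}\,\mathsf u\,A_3/A_1.$$
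So $B_1$ and $B_2$ are invertible, and $B_3=B_1B_2U^{-1}$ completes them to a vacuum. Together with (5.2), these formulas give the three determinants in the statement.

*Step III: the scale.* Put $j=JB_3^{-1}$ and
$$M_1=U,\qquad M_2=t_3\widetilde U,\qquad M_3=\sigma B_2B_3^{-1}B_1,\qquad M_4=t_2^{-1}B_1B_3^{-1}B_2 .$$
Their characteristic polynomials $\chi_1,\dots,\chi_4$ have roots $u_i$, $t_3\tilde u_i$, $\sigma u_i$ and $\tilde u_i/t_2$ respectively. By (2.2) and (1.2),
$$M_1-M_2=vJ,\qquad M_4-M_1=t_2^{-1}v\,jB_2,\qquad M_4-M_3=t_2^{-1}\mathsf s\,vj.$$
For a row $f$, replacing $M$ by $M-vf$ multiplies the characteristic polynomial by $1+f(s-M)^{-1}v$. Apply this with $M=M_1$ near $s=u_i$, and with $M=M_2$ at $s=\sigma u_i$. If $e_i$ is the $i$-th basis vector, we get
$$jB_2e_i=-t_2J_i\frac{\chi_4(u_i)}{\chi_2(u_i)},\qquad\mathsf s\,j(\sigma u_i-M_2)^{-1}v=-t_2\frac{\chi_4(\sigma u_i)}{\chi_2(\sigma u_i)}.$$
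The equation $S_1=0$ says that $B_2e_i=-t_3u_iJ_i(\sigma u_i-M_2)^{-1}v$. Hence
$$\mathsf s=-t_3u_i\frac{\chi_2(u_i)\chi_4(\sigma u_i)}{\chi_4(u_i)\chi_2(\sigma u_i)}=-t_3\Phi_i=1.$$

*Step IV: the torsion.* Write $\mathsf b=\det B_3$. We make three changes in (2.8):

- the coordinates $(B_3,I)$ become $(U,v)$, with determinant $\pm\mathsf u^d\mathsf b^{-d-1}$;
- the equations $R$ become $S$, with determinant $t_3^{-d^2}\mathsf u^d\mathsf b^{-2d}$ by (5.1);
- we identify $\mathcal Q(I,J)$ with $\mathcal Q(v,J)$ by $B_3^{-1}$, with determinant $\mathsf b^{1-d}$.

By (T1), the new torsion is $\pm t_3^{-d^2}\tau$.

Next we restrict $\partial_2$ to the subspace $S_1=S_2=0$, $S_3=S$. By (5.1), on this subspace
$$R_1=-S\widetilde UB_2U^{-1},\qquad R_2=-t_2B_1S,\qquad R_3=t_3S\widetilde U.$$
At the vacuum we have $\widetilde UB_2U^{-1}=t_1B_2+vJ$ and $B_2U^{-1}B_1=t_2B_3+B_1^{-1}IJ$. So both $t_2B_1R_1-t_1R_2B_2$ and $t_3R_1B_1+t_2R_3B_3$ vanish in $\mathcal Q(I,J)$. The two remaining terms of $\partial_2$ add up to $B_3(\sigma S\widetilde U-t_2t_3\widetilde US)$. The restricted map is therefore
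$$S\longmapsto\sigma S\widetilde U-t_2US\in\mathcal Q(v,J).$$
After right multiplication by $\mathsf C$ it becomes $-t_4^{-1}\mathsf S$, with values in $\mathcal Q(\mathbf 1,\mathbf 1^{\mathsf T})$.

We now apply (T2) and (T3), and replace the coordinates $J$ by $\tilde u$, using $\partial J_i/\partial\tilde u_j=t_3J_i\mathsf C_{ij}$. By (5.4), what remains is the complex of Lemma 2.5, composed with the differential of $(\Phi,\widetilde\Phi)$. This differential has determinant $\vartheta^{2d}G/\mathsf u^2$ and sends the scaling vector to $\vartheta\mathbf 1$. The maps $\mathsf L$ and $\mathsf S$ have ranks $2d-1$ and $(d-1)^2$. Collecting the factors,
$$\pm t_3^{-d^2}\tau=\frac{\prod(\tilde u_j-t_1u_i)(\tilde u_j-t_2u_i)}{\Delta(u)}\cdot\frac{\kappa^{1-2d}\,t_4^{(d-1)^2}}{t_3^d\prod J_i\cdot(\det\mathsf C)^2}\cdot\frac{\vartheta^{2d-1}G}{\mathsf u^2}\cdot\frac{\mathsf V(\alpha)\mathsf V(\beta)}{\mathsf V(p)}.$$
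Here
$$\frac{\mathsf V(\alpha)\mathsf V(\beta)}{\mathsf V(p)}=\frac{\pm1}{\prod(u_i-t_4\tilde u_j)},\qquad t_3^d\prod_iJ_i\cdot(\det\mathsf C)^2=\frac{\pm t_3^{d^2}\Delta(\tilde u)}{\prod(u_i-t_3\tilde u_j)},\qquad\frac\vartheta\kappa=-t_4 .$$
Therefore
$$\tau=\pm\frac{t_4^{d^2}\,G}{\mathsf u^2\Delta(u)\Delta(\tilde u)}\prod_{i,j}\frac{(t_1u_i-\tilde u_j)(t_2u_i-\tilde u_j)(t_3\tilde u_j-u_i)}{t_4\tilde u_j-u_i},$$
which is the stated formula. ∎

### 5.2. Existence of solutions

The next construction is modelled on the vacua of the mass-deformed ABJM theory found in [GRVV, KK].

**Proposition 5.2.** *Equations (1.3) have at least $p(d)$ admissible solutions.*

*Proof.* Let $\gamma_1,\gamma_2\in\mathbb C$ be algebraically independent. We work over $\mathbb C(\!(\hbar^{1/2})\!)$, with $\hbar$ of valuation one, and put
$$t_1=\hbar\gamma_1,\qquad t_2=\hbar/\gamma_1,\qquad t_3=\gamma_2/\hbar,\qquad t_4=1/(\hbar\gamma_2),\qquad\tilde u_j=\hbar w_j.$$
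The equations become
$$u_i=\prod_jf(u_i/w_j),\qquad\hbar w_j=\prod_if(u_i/w_j),\qquad f(s)=\frac{(s-\gamma_1)(s-\gamma_1^{-1})}{(s-\gamma_2)(s-\gamma_2^{-1})}.$$

We arrange the unknowns in chains. A chain of length $n\ge0$ has $2n+1$ vertices, alternately of type $u$ and of type $w$. There are two kinds.

- *First kind.* The ends have type $u$, and all vertices have valuation $n$. Each vertex is $\gamma_1$ times the preceding one to leading order. On the $2n$ edges, $f(u/w)$ has valuations $n,1,n-1,2,\dots,1,n$.
- *Second kind.* The ends have type $w$, and all vertices have valuation $-n-1$. Each vertex is $\gamma_2$ times the preceding one to leading order. On the edges, $f(u/w)$ has the negatives of the valuations above.

Given a partition of $d$ with Frobenius coordinates $(a_1>\dots>a_m\mid b_1>\dots>b_m)$, take chains of the first kind of lengths $a_i$ and chains of the second kind of lengths $b_i$. This uses $d$ unknowns of each type. Different chains have different valuations.

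We parametrise a chain by units $z,z_1,\dots,z_{2n}$. Here $z$ is the first vertex and $z_e$ is the value of $f$ on the $e$-th edge, each divided by the prescribed power of $\hbar$. The zeros and poles of $f$ are simple. So every vertex is a Laurent series in $\hbar$ whose coefficients are Laurent polynomials in these parameters.

Since $f(0)=f(\infty)=1$, a factor $f(u_i/w_j)$ linking different chains is $1$ modulo $\hbar$. A factor linking non-adjacent vertices of one chain reduces to a non-zero constant. The valuations were chosen so that the two sides of each equation have the same valuation. After dividing by the corresponding power of $\hbar$, the equations of a chain reduce to
$$z_1=c_0z,\qquad z_ez_{e+1}=c_ez\quad(0<e<2n),\qquad z_{2n}=c_{2n}z,$$
with constants $c_e\in\mathbb C^\times$. For $n=0$ the single equation is $z=1$.

Solving from the left, $z_e$ is a constant multiple of $z$ for odd $e$, and a constant for even $e$. The last equation then determines $z$. So there is a unique solution and it is non-degenerate. It lifts by Hensel's lemma.

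The lift is admissible. Vertices of one chain have distinct leading coefficients, and every factor $f$ is finite and non-zero. The valuations of the roots determine the partition, so these $p(d)$ solutions are distinct. ∎

### 5.3. Proof of Theorem 1.3

A solution is recovered from the spectra of its vacuum. So Proposition 5.1 embeds the set of admissible solutions of (1.3) into $\mathsf{Vac}_d$. By Propositions 2.3 and 5.2, this embedding is a bijection. Since $\tau\ne0$ by Theorem 1.2, we have $G\ne0$ at every admissible solution.

Substitute the formulas of Proposition 5.1 into Theorem 1.2. The exponent of $A_4$ is $1-g+k_1+k_2+k_3=g-1-k_4$. So each summand is $\varepsilon_d^{\,g-1}$ times the corresponding summand of (1.4). ∎
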